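# Counting full turns: a short proof of the shape theorem for rotor-router aggregation on the comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huss and Sava determined the exact shape of the rotor-router cluster on the comb when all rotors start pointing outward. We give a short proof from the definition of the process. It stops the process when one rotor has made a whole number of turns, and counts the particles that have crossed one edge. The proof needs no abelian property and no formula for the odometer, and it works for arbitrary cyclic orders at the vertices.

## 1. Introduction

Consider an infinite, locally finite tree with root $o$. Each vertex carries a cyclic order of its neighbours and a *rotor* pointing to one of them. A particle takes a step by advancing the rotor at its current vertex to the next neighbour and then moving to that neighbour.

In *rotor-router aggregation*, the initial occupied set is $R_1=\{o\}$. Particles start at $o$ one at a time. Each walks until it reaches an unoccupied vertex, where it *settles*, enlarging $R_n$ to $R_{n+1}$. The rotors are never reset.

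The *comb* is the tree obtained from $\mathbb Z^2$ by deleting all horizontal edges except those on the $x$-axis, which is called the *backbone*. Its root is $o=(0,0)$. The *outward* neighbour of a vertex $(x,y)\neq o$ is $(x,y+\operatorname{sgn}y)$ if $y\ne0$, and $(x+\operatorname{sgn}x,0)$ if $y=0$. Put

$$
h(m)=\Big\lfloor \frac{(m+1)^2}{3}\Big\rfloor,\qquad
B_m=\{(x,y): |x|\le m,\ |y|\le h(m-|x|)\}.
$$

**Theorem.** *On the comb, suppose that the rotor at every vertex other than $o$ initially points outward. The initial rotor at $o$ and all the cyclic orders are arbitrary. Then $R_{|B_m|}=B_m$ for every $m\ge0$.*

### Previous work

For clockwise orders, with the rotor at $o$ initially pointing to the right, this is the main theorem of Huss and Sava [4, Theorem 1.1]. Theirs is the only earlier proof I know. The later papers [2, 5, 7] on growth models on the comb concern asymptotic shapes and fluctuations.

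The proof in [4] writes down a candidate for the *odometer*, the number of departures from each vertex. It certifies the candidate with a theorem of Friedrich and Levine [3], based on the strong abelian property of Kager and Levine [6]. This requires:

- a formula for $|B_m|$;
- a mass balance at four kinds of vertices, with subcases for rotor patterns and for residues modulo 3;
- separate checks in four exceptional columns and for $m\le2$;
- a proof that the final rotor configuration is acyclic.

### What is new

We replace the certification theorem and its verification by one counting argument (Lemma 1) and an induction on $m$. The only computation left is a bound on one integer sequence, and the only exceptional case concerns a single particle. No outside result is used. The proof also removes the assumptions on the cyclic orders and on the rotor at $o$.

The idea of analysing a tree branch by branch, one turn of a rotor at a time, comes from work on escapes to infinity by Landau and Levine [8, §4] and Angel and Holroyd [1]. Lemma 1 is an aggregation counterpart of the "explosion formula" in [1], simplified by looking only at whole turns. Lemma 2 was observed in [4, §3.1], and the remainders $r_m$ in Lemma 3 appear in the odometer formula of [4]. All three lemmas are proved here.

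## 2. Full turns

In this section the tree, the initial rotors and the cyclic orders are arbitrary.

A vertex that is left infinitely often sends a particle to each of its neighbours infinitely often. Hence no particle walks forever inside a finite set, so every particle settles. Since infinitely many particles leave $o$, it also follows that every vertex is left infinitely often.

The *branch* of a vertex $v$ consists of $v$ and all its descendants. For $v\neq o$, a *visit* to this branch begins when a particle steps to $v$ from its parent. The visit ends when the particle settles in the branch or steps back to the parent. A particle that enters again begins a new visit. Nothing in the branch changes between visits.

Let $S_v(N)$ be the set of occupied vertices in the branch of $v$ after its first $N$ visits. In particular, $S_v(0)=\varnothing$.

**Lemma 1.** *Let $v$ be a vertex, let $N\ge0$, and put*

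$$
A=\{v\}\cup\bigcup_{w\text{ child of }v}S_w(N).
$$

*If $v=o$, then $R_{|A|}=A$. If $v\ne o$, then $S_v(N+|A|)=A$.*

*Proof.* Stop the process just before departure number $N\deg(v)+1$ from $v$. At this moment $v$ is occupied, the moving particle is at $v$, and there have been exactly $N$ steps from $v$ to each neighbour. So the branch of each child has had exactly $N$ visits, all finished, and the occupied part of the branch of $v$ is $A$. This proves the claim for $v=o$.

If $v\neq o$, count the finished visits to the branch of $v$. Exactly $N$ ended with a step to the parent, and exactly $|A|$ ended with a particle settling. The visit in progress has occupied nothing. Hence $S_v(N+|A|)=A$. ∎

## 3. Proof of the theorem

The comb has two kinds of proper branches. A *tooth* here means the branch of a vertex $(x,\pm1)$, and an *arm* is the branch of a vertex $(x,0)$ with $x\ne0$. Branches that start further along a tooth will not be needed. A tooth has *height $k$* if exactly its first $k$ vertices are occupied.

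**Lemma 2.** *If $0\le r\le k$, then a tooth has height $k$ after $\frac{k(k+1)}2+r$ visits.*

*Proof.* Number the vertices of the tooth $1,2,\dots$ away from the backbone. Suppose the tooth has height $k$ and all its rotors point outward, as is the case initially with $k=0$. Consider the next $k+1$ visits, recalling that a rotor flips before each step.

For $j\le k$, the $j$-th visit finds exactly the rotors at $1,\dots,j-1$ pointing inward. It climbs to $j$ and descends to the backbone, leaving exactly the rotors at $1,\dots,j$ pointing inward. The last visit climbs to $k+1$ and settles, leaving all rotors pointing outward. So passing from height $k$ to height $k+1$ takes exactly $k+1$ visits. ∎

For $v=(x,0)$ with $x\neq0$, define

$$
P_m(v)=\{(x+i\operatorname{sgn}x,\;y):\ 0\le i<m,\ |y|\le h(m-1-i)\}.
$$

This set consists of the first $m$ backbone vertices of the arm of $v$, carrying teeth of heights $h(m-1),\dots,h(0)$. Its size is

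$$
a_m=\sum_{j=0}^{m-1}\big(2h(j)+1\big),
$$

so $a_1=1$, $a_2=4$ and $a_3=11$. Define

$$
N_0=0,\qquad N_1=1,\qquad N_2=6,\qquad N_{m+1}=N_m+a_{m+1}\quad(m\ge2).
$$

We shall see that the cluster is $B_m$ when the particles sent out in the first $N_m$ turns of the rotor at $o$ have all settled or returned.

**Lemma 3.** *A tooth has height $h(m)$ after $N_m$ visits.*

*Proof.* By Lemma 2, it suffices to show that $r_m=N_m-\frac12h(m)(h(m)+1)$ lies between $0$ and $h(m)$. We have $r_0=r_1=0$.

For $m\ge2$, put $n=m+1$. Let $\varepsilon=0$ if $3\mid n$ and $\varepsilon=1$ otherwise, so that $3h(m)=n^2-\varepsilon$. We claim that

$$
18N_m=n^4+4n^2-9n+18+4\varepsilon. \tag{1}
$$

Both sides equal $108$ at $m=2$ and $306$ at $m=3$. For $m\ge3$, the second difference of the left side is

$$
18(N_{m+1}-2N_m+N_{m-1})=18\big(2h(m)+1\big)=12n^2+18-12\varepsilon .
$$

Any three consecutive values of $\varepsilon$ sum to $2$, so the second difference of the right side is $(12n^2+2)+8+4(2-3\varepsilon)$. The two agree, which proves (1).

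Subtracting $9h(m)(h(m)+1)=(n^2-\varepsilon)(n^2-\varepsilon+3)$ from (1) gives

$$
r_m=\frac{(n-3)(n-6)}{18}\quad\text{if }3\mid n,
\qquad
r_m=\frac{n^2-3n+8}{6}\quad\text{if }3\nmid n.
$$

Since $n\ge3$, and no multiple of $3$ lies strictly between $3$ and $6$, in both cases $0\le r_m\le (n^2-1)/6\le h(m)$. ∎

*Proof of the theorem.* We show by induction on $m$ that

$$
S_v(N_m)=P_m(v)\quad\text{for every backbone vertex }v\ne o. \tag{2}
$$

For $m=0$ both sides are empty. Assume (2) for $m$. The branches of the children of $v$ are two teeth and the arm of the outward neighbour $w$ of $v$. After $N_m$ visits each, the teeth have height $h(m)$ by Lemma 3, and the occupied set of the arm is $P_m(w)$. Together with $v$, these sets form $P_{m+1}(v)$. Lemma 1 therefore gives

$$
S_v(N_m+a_{m+1})=P_{m+1}(v).
$$

For $m\ne1$, this is (2) for $m+1$.

For $m=1$ it says that $S_v(5)=P_2(v)$, so we must check that the sixth visit occupies nothing. The first visit settles at $v$. Each of the next four makes a single step from $v$, one to each neighbour. Thus the rotor at $v$ points outward again when the sixth visit begins, and it reaches the parent of $v$ before it next reaches $w$. Any tooth entered in the meantime is receiving its second visit, so it returns the particle by Lemma 2. The particle therefore steps back to the parent, and the induction is complete.

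Finally, apply Lemma 1 at $o$ with $N=N_m$. By Lemma 3 and (2), the set $A$ consists of $o$, two teeth of height $h(m)$, and the two sets $P_m((\pm1,0))$. So $A=B_m$, and $R_{|B_m|}=B_m$. ∎

## 4. A by-product

Landau and Levine [8, Theorem 1.1] used the sandpile group to prove that the cluster on a regular tree is a perfect ball whenever its size permits. They assume that no two neighbouring rotors initially point at each other. Lemma 1 gives their conclusion without this assumption. (See [1, Proposition 22] for a related result on rotor walks on finite regular trees.)

**Corollary.** *Consider an infinite, locally finite rooted tree in which the degree of a vertex depends only on its distance from $o$. Let $D$ be the ball of radius $r$ about $o$. For all initial rotors and all cyclic orders, $R_{|D|}=D$.*

*Proof.* Let $D_v$ be the part of $D$ in the branch of $v$. Its size depends only on the distance $\ell$ of $v$ from $o$; call it $d_\ell$. Put $M_\ell=d_\ell+\dots+d_r$, with $M_{r+1}=0$.

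For $v$ at distance $r+1$ we have $S_v(M_{r+1})=\varnothing=D_v$. Lemma 1 and downward induction give $S_v(M_\ell)=D_v$ for every $v$ at distance $\ell$, for $1\le\ell\le r+1$. Now apply Lemma 1 at $o$ with $N=M_1$. ∎
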